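\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\calclayout

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Lusin approximation of BV functions]{Lusin approximation of BV functions:\\ one-sided continuity and arbitrary metric measure spaces}
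\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Lusin theorem of Lahti and Nguyen for functions of bounded variation in two ways. In a complete doubling space with a $1$-Poincar\'e inequality, a BV function can be changed on an open set of small capacity, and by a small amount in the BV norm, so that at every point its only cluster values are its finitely many approximate values. In an arbitrary metric measure space, with no completeness, doubling or Poincar\'e assumption, we obtain Lusin approximations with the optimal bound on the oscillation at every point. An example shows that the $1$-Poincar\'e inequality is needed in the first result, and the BV-capacity in the second.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, a \emph{metric measure space} $(X,d,\mu)$ is a metric space with a Borel regular measure that is positive and finite on balls. It is a \emph{PI space} if it also has at least two points, is complete and doubling, and supports a $1$-Poincar\'e inequality. The set $\Omega\subset X$ is always open. Further definitions are in Section \ref{sec:prel}.

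A Sobolev function becomes continuous after a change that is small in norm and is confined to an open set of small capacity. This goes back to Michael and Ziemer \cite{MZ82}; for metric versions see \cite{HaK98} and \cite[Section 7]{KKST12}. Eriksson-Bique and Poggi-Corradini \cite{EP23} proved that Newtonian functions are quasicontinuous in every locally complete space.

A BV function $f$ can jump on a set of large capacity. Call $t\in[-\infty,\infty]$ an \emph{approximate value} of $f$ at $x$ if $f^{-1}(V)$ has positive upper density at $x$ for every neighborhood $V$ of $t$. These values form a nonempty compact set $A_f(x)$, whose extreme points are the approximate limits $f^\wedge(x)$ and $f^\vee(x)$. In a PI space, $A_f(x)$ has at most $n$ elements outside a set of capacity zero, where $n\ge2$ depends only on the constants of the space. Lahti and Shanmugalingam \cite[Theorem 1.1]{LS17} proved the one-sided continuity
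\begin{equation}\label{eq:LS}
\sup_{t\in A_f(y)}\dist(t,A_f(x))\to0\quad\text{as }y\to x,
\end{equation}
provided that $x$ and $y$ avoid a suitable open set of small capacity. In particular, $f^\vee$ and $f^\wedge$ are quasi-semicontinuous, as was known in $\R^d$ from \cite{CDLP88}.

Lahti \cite[p.~521]{La18} asked for a Lusin theorem with no exceptional set in the continuity statement. Lahti and Nguyen \cite[Theorem 1.1]{LN25} obtained one for semicontinuity. In a PI space, given $f\in\BV(\Omega)$ and $\eps>0$, they found an open set $U_\eps$ and a function $f_\eps$ with
\[
\Capa_1(U_\eps)<\eps,\qquad \|f-f_\eps\|_{\BV(\Omega)}<\eps,\qquad f_\eps^\vee=f^\vee\text{ and }f_\eps^\wedge=f^\wedge\text{ on }\Omega\setminus U_\eps,
\]
such that $f_\eps^\vee$ is upper and $f_\eps^\wedge$ is lower semicontinuous on $\Omega$. Near a jump point $x$, such a function may still cluster at every value between $f^\wedge(x)$ and $f^\vee(x)$. Our first theorem gives the full one-sided continuity.

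\begin{theorem}\label{thm:PI}
Let $X$ be a PI space, let $f\in\BV(\Omega)$, and let $\eps>0$. Then there are a function $f_\eps\colon\Omega\to\R$ and an open set $U_\eps\subset\Omega$ such that:
\begin{enumerate}
\item $\Capa_1(U_\eps)<\eps$;
\item $\|f-f_\eps\|_{\BV(\Omega)}<\eps$;
\item $A_{f_\eps}(x)=A_f(x)$ for every $x\in\Omega\setminus U_\eps$;
\item for every $x\in\Omega$, the set $A_{f_\eps}(x)$ consists of at most $n$ real numbers, and
\[
\lim_{y\to x}\dist\big(f_\eps(y),A_{f_\eps}(x)\big)=0.
\]
\end{enumerate}
\end{theorem}

By (4), $f_\eps$ satisfies \eqref{eq:LS} in all of $\Omega$. Taking maxima and minima gives the theorem of \cite{LN25}. The approximation constructed there is continuous in $U_\eps$, and Example \ref{ex:cantor} shows that in general no such function satisfies (3) and (4).

Our second theorem removes all assumptions on the space. Densities are then the wrong way to detect jumps (Example \ref{ex:comb}), so we read the jumps from the variation measure. For $t\in\Q$, let $\theta_t$ be the Radon--Nikodym derivative of $\|D\min\{f,t\}\|$ with respect to $\|Df\|$, and put
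\begin{equation}\label{eq:traces}
f^-(x):=\inf\{t\in\Q:\theta_t(x)>0\},\qquad f^+(x):=\sup\{t\in\Q:\theta_t(x)<1\}.
\end{equation}
These functions are defined $\|Df\|$-a.e. In a PI space they agree $\|Df\|$-a.e.\ with $f^\wedge$ and $f^\vee$, by Lemma \ref{lem:ident}. We also write $\osc(u,x):=\lim_{r\to0}\sup_{y,z\in B(x,r)}|u(y)-u(z)|$.

\begin{theorem}\label{thm:gen}
Let $X$ be any metric measure space, let $f\in\BV(\Omega)$, and let $\omega\colon\Omega\to[0,\infty]$ be a Borel function with
\begin{equation}\label{eq:adm}
\omega\ge f^+-f^-\qquad\|Df\|\text{-a.e.}
\end{equation}
Then for every $\eps>0$ there are a locally bounded function $f_\eps\colon\Omega\to\R$ and an open set $U_\eps\subset\Omega$ such that:
\begin{enumerate}
\item $\Capa_{\BV}(U_\eps)<\eps$;
\item $\|f-f_\eps\|_{\BV(\Omega)}<\eps$;
\item $f_\eps=f$ a.e.\ on $\Omega\setminus U_\eps$, and $f_\eps$ is locally Lipschitz in $U_\eps$;
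\item $\osc(f_\eps,x)\le\omega(x)$ for every $x\in\Omega$.
\end{enumerate}
Conversely, if functions satisfying (2) and (4) exist for every $\eps>0$, then \eqref{eq:adm} holds.
\end{theorem}

For instance, $f$ is a BV-norm limit of continuous functions if and only if $f^+=f^-$ holds $\|Df\|$-a.e. In PI spaces the two capacities are comparable, and Theorem \ref{thm:gen} also implies the theorem of \cite{LN25}; see Remark \ref{rem:recover}. Example \ref{ex:comb} is a compact doubling space with a $p$-Poincar\'e inequality for every $p>1$ in which the conclusion of \cite{LN25} fails, and in which Theorem \ref{thm:gen} fails with $\Capa_1$.

We prove Theorem \ref{thm:gen} first, by smoothing each horizontal layer of $f$ away from the set where that layer jumps. For Theorem \ref{thm:PI}, we subtract from $f$ a uniformly convergent series of elementary jumps and apply Theorem \ref{thm:gen} to the remainder. Neither proof uses \eqref{eq:LS} or the theorem of \cite{LN25}.

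The method also yields the following two results.

\begin{corollary}\label{cor:sets}
Let $X$ be a PI space, let $\chi_E\in\BV(\Omega)$, and let $\eps>0$. Then there is an open set $F\subset\Omega$ with $\|\chi_F-\chi_E\|_{\BV(\Omega)}<\eps$ and $\Omega\cap\partial F=\Omega\cap\partial^*F$.
\end{corollary}

In \cite[Theorem 5.2]{La18}, the two boundaries agree up to a set of codimension one Hausdorff measure zero. In $\R^d$, Quentin de Gromard \cite{QG10} obtained $C^1$ boundaries.

\begin{corollary}\label{cor:eucl}
Let $X=\R^d$. In Theorem \ref{thm:PI} one can choose $f_\eps$ so that every discontinuity point $x$ lies on a $C^1$ hypersurface from each side of which $f_\eps$ has a limit at $x$. For this choice, the non-centered maximal function $\mathcal M_\Omega f_\eps$ is continuous in $\Omega$.
\end{corollary}

The last assertion is proved in \cite{LN25} for $f\ge0$. That paper also cites a Euclidean precursor of its main theorem. We have not been able to consult it, and it may overlap with Corollary \ref{cor:eucl}.

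\section{Preliminaries}\label{sec:prel}

\subsection{Functions of bounded variation}

Here $X$ is any metric measure space; such a space is separable. We write $g_u$ for the minimal $1$-weak upper gradient, and use its calculus rules from \cite[Chapter 2]{BB11}. For an open set $W$ and $u\in L^1_\loc(W)$, following \cite{Mi03}, let
\[
\|Du\|(W):=\inf\Big\{\liminf_{k\to\infty}\int_W g_{u_k}\,d\mu:\ u_k\in\liploc(W),\ u_k\to u\text{ in }L^1_\loc(W)\Big\}.
\]
For other sets we take the infimum over open supersets. Put $\|u\|_{\BV(W)}:=\|u\|_{L^1(W)}+\|Du\|(W)$ and $P(E,\cdot):=\|D\chi_E\|$. When pointwise values are needed, we fix a real-valued Borel representative.

The capacity $\Capa_{\BV}(A)$ is the infimum of $\|w\|_{\BV(X)}$ over all $w$ with $w\ge1$ a.e.\ in a neighborhood of $A$. It is countably subadditive. The capacity $\Capa_1(A)$ is the infimum of $\int_X(|w|+g_w)\,d\mu$ over all $w\in N^{1,1}(X)$ with $w\ge1$ on $A$.

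Given an open cover of $W$, choose balls $B_j=B(x_j,r_j)$ covering $W$, with each $4B_j$ contained in a member of the cover and in $W$. If $\psi_j$ are Lipschitz and $\chi_{B_j}\le\psi_j\le\chi_{2B_j}$, then
\begin{equation}\label{eq:pou}
\varphi_j:=\psi_j\prod_{k<j}(1-\psi_k)
\end{equation}
is a locally finite Lipschitz partition of unity in $W$.

The basic properties of the variation need no assumptions on $X$; compare \cite{APS26}. We recall why. Let $W=\bigcup_iW_i$ with $W_i$ open and $\sum_i\|Du\|(W_i)<\infty$, and take an optimal sequence $(u_{i,k})_k$ in each $W_i$. Choose the balls so that $u_{i(j),k}\to u$ in $L^1(2B_j)$ for some index $i(j)$. After passing to subsequences, the limits $\lim_k\int\varphi_jg_{u_{i(j),k}}\,d\mu$ exist, and their sum is at most $\sum_i\|Du\|(W_i)$. Let $v_j:=u_{i(j),k_j}$ and $v:=\sum_j\varphi_jv_j$. The Leibniz rule, applied to $v-c=\sum_j\varphi_j(v_j-c)$ for all $c\in\Q$, gives
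\[
g_v\le\sum_j\big(\varphi_jg_{v_j}+g_{\varphi_j}|v_j-u|\big)\quad\text{a.e.}
\]
Given $\delta>0$ and taking the $k_j$ large, we get $\|v-u\|_{L^1(W)}<\delta$ and $\int_Wg_v\,d\mu<\sum_i\|Du\|(W_i)+\delta$.

It follows that $\|Du\|$ is countably subadditive, and hence a Borel measure by Carath\'eodory's criterion. It also follows that optimal sequences can be taken with $\|u_k-u\|_{L^1(W)}\to0$. Thus the variation is lower semicontinuous in $L^1_\loc$, and $\BV(W)$ is a Banach space. For an optimal sequence, the portmanteau theorem gives $\int\eta g_{u_k}\,d\mu\to\int\eta\,d\|Du\|$ for bounded continuous $\eta$.

Passing to the limit in the calculus rules, we obtain the triangle inequality, the fact that composition with a $1$-Lipschitz function does not increase the variation, and
\begin{align}
\|D\max\{u,v\}\|+\|D\min\{u,v\}\|&\le\|Du\|+\|Dv\|,\label{eq:lattice}\\
\|D(\eta u)\|&\le|\eta|\,\|Du\|+|u|g_\eta\,\mu\label{eq:leib}
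\end{align}
for functions $u,v$ of finite variation and bounded Lipschitz $\eta$. By \eqref{eq:lattice} and the triangle inequality,
\begin{equation}\label{eq:add}
\|Du\|=\|D\min\{u,t\}\|+\|D\max\{u,t\}\|,\qquad t\in\R.
\end{equation}

Suppose that $\|Du\|(\Omega)<\infty$, that $\eta\ge0$ is bounded and Lipschitz, and that $a\le u\le b$ on $\{\eta>0\}$, where infinite bounds are allowed. Truncate an optimal sequence and use \eqref{eq:leib}. For each $\delta>0$ this gives $v\in\liploc(\Omega)$ with $a\le v\le b$ and
\begin{equation}\label{eq:basic}
\|\eta(v-u)\|_{L^1(\Omega)}<\delta,\qquad \|D(\eta(v-u))\|(\Omega)<2\int_\Omega\eta\,d\|Du\|+\delta.
\end{equation}

Finally, consider \eqref{eq:traces}. By \eqref{eq:add} and lower semicontinuity, for $\|Df\|$-a.e.\ $x$ the function $t\mapsto\theta_t(x)$ is nondecreasing, with limits $0$ and $1$ at $-\infty$ and $\infty$. Hence $f^-\le f^+$, and $f^+-f^-\in[0,\infty]$ is well defined. For $I=[a,b]$ with rational endpoints, the layer $f_I:=\min\{f,b\}-\min\{f,a\}$ satisfies $\|Df_I\|=(\theta_b-\theta_a)\|Df\|$. Therefore
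\begin{equation}\label{eq:layer}
\|Df_I\|\big(\{x:[f^-(x),f^+(x)]\cap I=\emptyset\}\big)=0.
\end{equation}

\subsection{PI spaces}\label{sec:PIfacts}

In this subsection $X$ is a PI space; see \cite{BB11}. It is proper, and we denote its doubling constant by $C_d$. The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on the space. The codimension one Hausdorff measure is
\[
\cH(A):=\lim_{\rho\to0}\ \inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}:\ A\subset\bigcup_jB(x_j,r_j),\ r_j<\rho\Big\}.
\]
Sets of finite $\cH$-measure are $\mu$-null. The set $\partial^*E$ consists of the points where both $E$ and its complement have positive upper density. Let $S_u:=\{u^\wedge<u^\vee\}$, and put $[u]:=u^\vee-u^\wedge$ on $S_u$ and $[u]:=0$ elsewhere.

We use the following known facts, in which $u\in\BV(\Omega)$, $P(E,\Omega)<\infty$, and $A\subset\Omega$ is Borel.

\begin{enumerate}
\item[(F1)] The coarea formula $\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt$ holds, and bounded sequences in $\BV_\loc(\Omega)$ have subsequences converging in $L^1_\loc(\Omega)$ \cite[Proposition 4.2, Theorem 3.7]{Mi03}.
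\item[(F2)] $P(E,A)$ is comparable to $\cH(A\cap\partial^*E)$. If $A\subset S_u$, then $\|Du\|(A)$ is comparable to $\int_A[u]\,d\cH$. See \cite[Theorem 5.3]{Am02} and \cite[Theorems 4.6 and 5.3]{AMP04}.
\item[(F3)] There is $\gamma\in(0,1/2]$, depending only on the constants of the space, such that $E$ has lower density at least $\gamma$ at $\cH$-a.e.\ point of $\Omega\cap\partial^*E$ \cite[Theorem 5.4]{Am02}.
\item[(F4)] $\Capa_1$ and $\Capa_{\BV}$ are comparable, and both are $\lesssim\cH$; see \cite{HK10} and \cite[Section 3]{La18}.
\item[(F5)] For $G\subset X$ and $\delta>0$, there is an open set $U\supset G$ with $\Capa_1(U)\lesssim\Capa_1(G)+\delta$ such that $G$ has density zero at every point outside $U$ \cite[Lemma 3.5]{La18}.
\item[(F6)] There are $Q>1$ and $C_I\ge1$ such that, whenever $0<r<R<\frac13\diam X$ and $H\subset B(x,r)$ is Borel,
\[
\Big(\frac{\mu(H)}{\mu(B(x,R))}\Big)^{1-1/Q}\le C_IR\,\frac{P(H,X)}{\mu(B(x,R))}.
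\]
This is the Sobolev inequality \cite[Theorems 4.21 and 5.51]{BB11}, applied to Lipschitz approximations of $\chi_H$.
\end{enumerate}

Set $n:=\lfloor1/\gamma\rfloor$. Apply (F3) to the sets $\{s<u\le t\}$, with $s,t$ in a countable dense set of levels of finite perimeter. At $\cH$-a.e.\ point, each of them has density zero or lower density at least $\gamma$. Thus, as in \cite{LS17}, $A_u(x)$ has at most $n$ elements for $\cH$-a.e.\ $x$. The sets $\{x:A_u(x)\cap[s,t]\ne\emptyset\}$ are Borel, so the number of elements of $A_u(x)$ and its ordered elements are Borel functions.

\begin{lemma}\label{lem:ident}
In a PI space, every $u\in\BV(\Omega)$ satisfies $u^-=u^\wedge$ and $u^+=u^\vee$ $\|Du\|$-a.e.
\end{lemma}

\begin{proof}
We have $\|D\min\{u,t\}\|(A)=\int_{-\infty}^tP(\{u>s\},A)\,ds$ and
\[
\{u^\wedge<s<u^\vee\}\subset\Omega\cap\partial^*\{u>s\}\subset\{u^\wedge\le s\le u^\vee\}.
\]
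By (F2), $\theta_t=0$ holds $\|Du\|$-a.e.\ on $\{u^\wedge>t\}$. Hence $u^\wedge\le u^-$, and symmetrically $u^+\le u^\vee$. This proves the claim off $S_u$.

Let $A:=S_u\cap\{u^\wedge<t\}\cap\{\theta_t=0\}$. Then $\cH(A\cap\{u^\wedge<s<u^\vee\})=0$ for a.e.\ $s<t$, so $\cH(A)=0$ and $\|Du\|(A)=0$. Thus $u^-\le u^\wedge$ a.e.\ on $S_u$, and symmetrically $u^+\ge u^\vee$ there.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}

In this section $X$ is an arbitrary metric measure space. The first lemma replaces the covering arguments available in PI spaces by the lattice inequality \eqref{eq:lattice}.

\begin{lemma}\label{lem:lattice}
Let $f\in\BV(\Omega)$.
\begin{enumerate}
\item[(a)] If $u,w_k\ge0$, $\|Du\|(\Omega)<\infty$ and $\|w_k\|_{\BV(\Omega)}\to0$, then $\|D\min\{u,w_k\}\|(\Omega)\to0$.
\item[(b)] The truncations $\max\{-M,\min\{f,M\}\}$ converge to $f$ in $\BV(\Omega)$ as $M\to\infty$.
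\item[(c)] If $U_k\subset\Omega$ are open and $\Capa_{\BV}(U_k)\to0$, then $\|Df\|(U_k)\to0$.
\item[(d)] For every $\delta>0$ there is a lower semicontinuous $w\ge0$ with $w\ge|f|$ a.e.\ and $\|w\|_{\BV(\Omega)}\le\|f\|_{\BV(\Omega)}+4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\max\{u,w_k\}\to u$ in $L^1_\loc(\Omega)$, this follows from \eqref{eq:lattice} and lower semicontinuity.

(b) By \eqref{eq:add} and lower semicontinuity, $\|D\max\{f,M\}\|(\Omega)$ and $\|D\min\{f,-M\}\|(\Omega)$ tend to zero.

(c) By (b), and by treating the positive and negative parts separately, we may assume $0\le f\le M$. Take $w_k\ge0$ with $w_k\ge M$ a.e.\ on $U_k$ and $\|w_k\|_{\BV(X)}\to0$. Then $f=\min\{f,w_k\}$ a.e.\ on $U_k$, and (a) applies.

(d) We may assume $f\ge0$. By lower semicontinuity, there are decreasing numbers $0<\rho_k\le2^{-k}\delta$ such that
\[
\|h-f\|_{L^1(\Omega)}\le2\rho_k\quad\text{implies}\quad\|Dh\|(\Omega)\ge\|Df\|(\Omega)-2^{-k}\delta.
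\]
Take nonnegative $v_k\in\liploc(\Omega)$ with $\|v_k-f\|_{L^1(\Omega)}\le\rho_k$ and $\|Dv_k\|(\Omega)\le\|Df\|(\Omega)+2^{-k}\delta$. Let $w_k:=\max\{v_1,\dots,v_k\}$. The function $\min\{w_k,v_{k+1}\}$ lies between $\min\{v_k,v_{k+1}\}$ and $v_{k+1}$, so its $L^1$ distance from $f$ is at most $2\rho_k$. Now \eqref{eq:lattice} gives
\[
\|Dw_{k+1}\|(\Omega)\le\|Dw_k\|(\Omega)+2^{1-k}\delta.
\]
Thus $w:=\sup_kv_k$ satisfies $\|Dw\|(\Omega)\le\|Df\|(\Omega)+3\delta$. Also $f\le w\le f+\sum_k|v_k-f|$ a.e.
\end{proof}

The next lemma is a smoothing of Meyers--Serrin type; compare \cite[Corollary 3.6]{LS17}.

\begin{lemma}\label{lem:smooth}
Let $h\in\BV(\Omega)$, let $W\subset\Omega$ be open, and let $\delta>0$. There is a function $u$, equal to $h$ on $\Omega\setminus W$ and locally Lipschitz in $W$, such that:
\begin{enumerate}
\item[(a)] $\|u-h\|_{\BV(\Omega)}\le2\|Dh\|(W)+\delta$;
\item[(b)] $\osc(u,x)\le\osc(h,x)$ for all $x\in\Omega$, and $u$ is locally bounded if $h$ is;
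\item[(c)] if $\mu$ is doubling, then at every $x\in\Omega\setminus W$ the function $u-h$ has approximate limit $0$, and so $A_u(x)=A_h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the partition of unity \eqref{eq:pou} in $W$. Apply \eqref{eq:basic} to $h$ with $\eta=\varphi_j$, with bounds $\inf_{2B_j}h$ and $\sup_{2B_j}h$, and with error $2^{-j-1}\delta\min\{1,\mu(B_j)\}$. Call the resulting function $v_j$. Then $u:=h+\sum_j\varphi_j(v_j-h)$ equals $\sum_j\varphi_jv_j$ in $W$ and satisfies (a).

Let $x\in\Omega\setminus W$, and suppose that $2B_j$ meets $B(x,r)$. Since $x\notin4B_j$, we get $r_j<r/2$ and $2B_j\subset B(x,3r)$. So the values of $u$ on $B(x,r)$ lie between the infimum and the supremum of $h$ on $B(x,3r)$. This proves (b). Moreover,
\[
\int_{B(x,r)}|u-h|\,d\mu\le\delta\,\mu(B(x,3r))\sum_{j:\,r_j<r/2}2^{-j},
\]
and the last sum tends to zero with $r$. This proves (c).
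\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:dense}
If $f\in\BV(\Omega)$ and $\omega$ satisfy \eqref{eq:adm}, then $f$ is a limit in $\BV(\Omega)$ of bounded functions $u$ with $\osc(u,\cdot)\le\omega$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Choose an integer $M$ such that the truncation $\hat f$ of $f$ to $[-M,M]$ satisfies $\|f-\hat f\|_{\BV(\Omega)}<\delta$. By the classical Lusin theorem, there is a relatively closed set $K\subset\Omega$ with $\|Df\|(\Omega\setminus K)<\delta$, such that $f^\pm|_K$ are continuous as maps into $[-\infty,\infty]$ and $0\le f^+-f^-\le\omega$ on $K$.

Let $\cD_k$ be the division of $[-M,M]$ into $2^k$ closed intervals of equal length. For $I\in\cD_k$ with $k\ge1$, define
\[
K_I:=\{x\in K:[f^-(x),f^+(x)]\cap I\ne\emptyset\},\qquad\zeta_I:=\min\{1,k\dist(\cdot,K_I)\},
\]
with $\zeta_I:=1$ if $K_I=\emptyset$. Set $\zeta_{[-M,M]}:=0$. If $I'\in\cD_{k-1}$ is the parent of $I$, then $K_I\subset K_{I'}$ for $k\ge2$. Hence $\eta_I:=\zeta_I-\zeta_{I'}$ is nonnegative and Lipschitz. For every quantity $\lambda(I)$ that is additive in $I$, such as $|I|$, $f_I$ or $\|Df_I\|$, telescoping gives
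\begin{equation}\label{eq:tele}
\sum_{k=1}^N\sum_{I\in\cD_k}\eta_I\lambda(I)=\sum_{I\in\cD_N}\zeta_I\lambda(I).
\end{equation}

By \eqref{eq:basic}, choose $v_I\in\liploc(\Omega)$ with $0\le v_I\le|I|$ and
\[
\|\eta_I(v_I-f_I)\|_{\BV(\Omega)}\le2\int_\Omega\eta_I\,d\|Df_I\|+\delta_I,\qquad\sum_I\delta_I<\delta.
\]
We have $\zeta_I=0$ on $K_I$, and $\|Df_I\|(K\setminus K_I)=0$ by \eqref{eq:layer}. Therefore \eqref{eq:tele} yields
\[
\sum_{k=1}^N\sum_{I\in\cD_k}\int_\Omega\eta_I\,d\|Df_I\|\le\sum_{I\in\cD_N}\|Df_I\|(\Omega\setminus K)<\delta.
\]
Also $\sum_I\eta_I|I|\le2M$. Hence the partial sums
\[
u_N:=\hat f+\sum_{k=1}^N\sum_{I\in\cD_k}\eta_I(v_I-f_I)
\]
converge, pointwise and in $\BV(\Omega)$, to a bounded function $u$ with $\|u-f\|_{\BV(\Omega)}\le4\delta$.

To estimate its oscillation, consider the continuous functions
\[
p_N:=-M+\sum_{k=1}^N\sum_{I\in\cD_k}\eta_Iv_I,\qquad q_N:=\sum_{I\in\cD_N}(1-\zeta_I)|I|.
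\]
By \eqref{eq:tele}, $u_N=p_N+\sum_{I\in\cD_N}(1-\zeta_I)f_I$, which lies in $[p_N,p_N+q_N]$. These intervals are nested, because $0\le p_{N+1}-p_N\le q_N-q_{N+1}$. Thus $p_N\le u\le p_N+q_N$, and so for every $N$,
\[
\osc(u,x)\le q_N(x)=\int_{-M}^M\big(1-\zeta_{I_N(t)}(x)\big)\,dt,
\]
where $t\in I_N(t)\in\cD_N$.

If $x\notin K$, the integrand vanishes for large $N$. If $x\in K$ and $t\notin[f^-(x),f^+(x)]$, the continuity of $f^\pm|_K$ shows that $K_{I_N(t)}$ misses a fixed ball around $x$ for all large $N$. So the integrand at $t$ again vanishes for large $N$. By dominated convergence, $\osc(u,x)\le\omega(x)$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\textbf{Step 1.} We claim that for each $\delta>0$ there are a bounded function $h$ and a lower semicontinuous $w\ge0$ with
\begin{equation}\label{eq:step1}
\osc(h,\cdot)\le\omega,\quad\|h-f\|_{\BV(\Omega)}\le\delta,\quad\|w\|_{\BV(\Omega)}\le3\delta,\quad h=f\text{ a.e.\ on }\{w\le1\}.
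\end{equation}
We use the familiar device of truncating a rapidly convergent sequence. Take $u_k$ from Lemma \ref{lem:dense} with $\|u_k-f\|_{\BV(\Omega)}<4^{-k}\delta$. Let $h_1:=u_1$ and
\[
h_{k+1}:=\max\big\{h_k-2^{-k},\min\{u_{k+1},h_k+2^{-k}\}\big\}.
\]
The functions $h_k$ converge uniformly to a bounded function $h$. Taking maxima and minima preserves the bound $\osc\le\omega$, so $\osc(h,\cdot)\le\omega$.

The difference $h_{k+1}-u_{k+1}$ is obtained from $h_k-u_{k+1}$ by composition with a $1$-Lipschitz function vanishing at $0$. By induction,
\[
\|h_k-u_k\|_{\BV(\Omega)}\le\sum_{i<k}\|u_{i+1}-u_i\|_{\BV(\Omega)}<\delta.
\]
Lower semicontinuity and Fatou's lemma give $\|h-f\|_{\BV(\Omega)}\le\delta$.

The function $v:=\sum_k2^k|u_{k+1}-u_k|$ has BV norm at most $2\delta$. On $\{v\le1\}$ we have $h_k=u_k$ for all $k$, and hence $h=f$ a.e. Lemma \ref{lem:lattice}(d), applied to $v$, provides $w$.

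\textbf{Step 2.} Since capacity is computed in $X$, we now localize. Take the partition of unity \eqref{eq:pou} in $\Omega$, and Lipschitz functions $\xi_j$ with $\chi_{2B_j}\le\xi_j\le\chi_{3B_j}$. Let $(h^j,w^j)$ satisfy \eqref{eq:step1} with parameters $\delta_j$, and put
\[
h:=\sum_j\varphi_jh^j,\qquad U:=\bigcup_j\big(2B_j\cap\{w^j>1\}\big).
\]
The set $U$ is open, and $h=f$ a.e.\ on $\Omega\setminus U$. The function $h$ is locally bounded, and
\[
\osc(h,x)\le\sum_j\varphi_j(x)\osc(h^j,x)\le\omega(x).
\]
The functions $\xi_jw^j$, extended by zero, belong to $\BV(X)$, and their sum is at least $1$ on $U$. By \eqref{eq:leib}, both $\Capa_{\BV}(U)$ and $\|h-f\|_{\BV(\Omega)}$ are at most $\sum_jC_j\delta_j$, where $C_j$ depends only on $\varphi_j$ and $\xi_j$. So these two quantities can be made arbitrarily small. By Lemma \ref{lem:lattice}(c), so can $\|Dh\|(U)$. Apply Lemma \ref{lem:smooth} to $h$ in $U_\eps:=U$. The resulting function $f_\eps$ satisfies (1)--(4).

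\textbf{Step 3.} For the converse, let $u_k\to f$ in $\BV(\Omega)$ with $\osc(u_k,\cdot)\le\omega$, and suppose that \eqref{eq:adm} fails. Then there are rationals $s<t$, a number $c>0$, and a Borel set $A$ with $\|Df\|(A)>0$, on which
\[
\omega<t-s,\qquad\theta_s\ge c,\qquad1-\theta_t\ge c.
\]
The first inequality shows that $A$ is covered by the interior $O_k$ of $\{u_k\le t\}$ and the interior $O_k'$ of $\{u_k\ge s\}$. On $O_k$ we have $(f-t)_+=\min\{(f-t)_+,|f-u_k|\}$. Hence Lemma \ref{lem:lattice}(a) gives
\[
c\,\|Df\|(A\cap O_k)\le\|D(f-t)_+\|(O_k)\to0.
\]
Using $(s-f)_+$, we likewise get $\|Df\|(A\cap O_k')\to0$. This contradicts $\|Df\|(A)>0$.
\end{proof}

\begin{remark}\label{rem:recover}
In a PI space, Lemma \ref{lem:ident} allows the choice $\omega=[f]$. Enlarge $U_\eps$ to a set $U'$ by (F4) and (F5), and smooth $f_\eps$ in $U'\cap\Omega$ by Lemma \ref{lem:smooth}. The cost in norm is small by Lemma \ref{lem:lattice}(c). At each $x\in\Omega\setminus U'$, the resulting function $u$ satisfies $u^\vee(x)=f^\vee(x)$, $u^\wedge(x)=f^\wedge(x)$ and $\osc(u,x)\le u^\vee(x)-u^\wedge(x)$. Hence the upper and lower limits of $u$ equal $u^\vee$ and $u^\wedge$ at every point of $\Omega$. This recovers \cite[Theorem 1.1]{LN25}.
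\end{remark}

\section{Proof of Theorem \ref{thm:PI}}

In this section $X$ is a PI space. We call a function \emph{regular at $x$} if it satisfies condition (4) of Theorem \ref{thm:PI} at $x$. Adding a function that is continuous at $x$ preserves this property.

We first construct the sets across which $f_\eps$ will jump. Penalized perimeter minimization is used to regularize sets in \cite{KLR24}. The density estimate below is De Giorgi's argument; for its metric version see \cite{KKLS13}.

\begin{lemma}\label{lem:sets}
Let $W\subset\Omega$ be open with $\mu(\Omega\setminus W)=0$, and let $u\in\BV(\Omega)$ be continuous in $W$. Suppose that $s<s'<t$ and that $E:=W\cap\{u>s'\}$ has finite perimeter in $\Omega$. Then there is an open set $F\subset W$ with
\[
W\cap\{u\ge t\}\subset F\subset\{u>s\},\qquad P(F,\Omega)\le P(E,\Omega),\qquad W\cap\partial F\subset\partial^*F.
\]
\end{lemma}

\begin{proof}
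For $x\in W$, let $\rho(x)$ be the supremum of all $r\le\min\{1,\frac1{10}\diam X\}$ such that $B(x,r)\subset W$ and the oscillation of $u$ on $B(x,r)$ is at most $\frac12\min\{s'-s,t-s'\}$. The function $\rho$ is positive and $1$-Lipschitz. Put $c_0:=(8QC_I)^{-Q}$, fix $L\ge1$ with $C_de^{-L/12}<c_0$, and let $\Lambda:=L/\rho$.

By (F1), lower semicontinuity and Fatou's lemma, the functional
\[
P(F,\Omega)+\int_{F\triangle E}\Lambda\,d\mu
\]
has a minimizer $F$ among Borel subsets of $W$. Comparison with $E$ gives $P(F,\Omega)\le P(E,\Omega)$.

Fix $x\in W$ and $0<R\le\rho(x)/2$. Write $B_r:=B(x,r)$ and $m(r):=\mu(F\cap B_r)$. On $B_R$ we have $2L/(3\rho(x))\le\Lambda\le2L/\rho(x)$. Apply \eqref{eq:leib} to $\chi_F$ with $\eta=\min\{1,(r-d(x,\cdot))_+/\kappa\}$ and with $1-\eta$, and let $\kappa\to0$. For a.e.\ $r<R$ we obtain
\[
P(F\cap B_r,X)+P(F\setminus B_r,\Omega)\le P(F,\Omega)+2m'(r).
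\]
Comparing $F$ with $F\setminus B_r$ therefore yields
\begin{equation}\label{eq:compare}
P(F\cap B_r,X)+\int_{(F\cap B_r)\setminus E}\Lambda\,d\mu\le2m'(r)+\int_{F\cap B_r\cap E}\Lambda\,d\mu.
\end{equation}

Suppose that either $B_R\cap E=\emptyset$ or $R\le\rho(x)/(4C_IL)$. We claim that
\begin{equation}\label{eq:dich}
m(R/2)=0\qquad\text{or}\qquad m(R)\ge c_0\,\mu(B_R).
\end{equation}
By (F6), $m(r)\le C_IR\,P(F\cap B_r,X)$. So in both cases the last term of \eqref{eq:compare} is at most $\frac12P(F\cap B_r,X)$. Using (F6) again, the nondecreasing function $y:=m/\mu(B_R)$ satisfies $y^{1-1/Q}\le4C_IR\,y'$ a.e.\ in $(0,R)$. If $m(R/2)>0$, integrating $(y^{1/Q})'$ over $(R/2,R)$ gives $y(R)\ge c_0$. This proves \eqref{eq:dich}.

Now suppose that $u(x)\le s$, and take $R=\rho(x)/2$. Then $B_R\cap E=\emptyset$, and \eqref{eq:compare} gives $m'\ge Lm/(6R)$ a.e. Consequently
\[
m(R/2)\le e^{-L/12}m(R)<c_0\,\mu(B_{R/2}).
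\]
By \eqref{eq:dich} with $R/2$ in place of $R$, we get $m(R/4)=0$. The same arguments apply to $W\setminus F$ and $W\setminus E$. In particular, $W\setminus F$ is null near each $x\in W$ with $u(x)\ge t$.

Let $F^0$ be the set of points of $W$ near which $F$ is null, and let $F^1$ be the set of those near which $W\setminus F$ is null. These sets are open and disjoint. By \eqref{eq:dich} for small $R$, and its counterpart for $W\setminus F$, all other points of $W$ belong to $\partial^*F$. They form a null set by Lebesgue's theorem. Thus $\mu(F\triangle F^1)=0$, and $F^1$ has the required properties.
\end{proof}

The next lemma follows the idea of Gagliardo's extension theorem \cite{Ga57}.

\begin{lemma}\label{lem:ext}
Let $S$ be compact with $\cH(S)<\infty$, let $V\supset S$ be open, and let $\tau,\delta>0$. Every continuous $b\colon S\to[0,\tau]$ has a continuous extension $c\colon X\to[0,\tau]$, compactly supported in $V$, with $\|c\|_{\BV(X)}\lesssim\tau(\cH(S)+\delta)$.
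\end{lemma}

\begin{proof}
Given $\rho>0$, cover $S$ by finitely many balls $B(x_j,r_j)$ meeting $S$, with $r_j<\rho$ and $\sum_j\mu(B(x_j,r_j))/r_j<\cH(S)+\delta$. The Lipschitz function
\[
\xi_\rho:=\max_j\min\{1,(2-d(\cdot,x_j)/r_j)_+\}
\]
equals $1$ on $S$ and vanishes outside the $3\rho$-neighborhood of $S$. It satisfies
\[
\int_Xg_{\xi_\rho}\,d\mu\le C_d(\cH(S)+\delta),\qquad\int_X\xi_\rho\,d\mu\le C_d\,\rho\,(\cH(S)+\delta).
\]
By successive uniform approximation, write $b=\sum_{i\ge0}b_i$ on $S$, where $b_i$ is $L_i$-Lipschitz on $X$ and $|b_i|\le2^{-i}\tau$. Choose $\rho_i\le2^{-i}\tau/(\tau+L_i)$ so small that all $\xi_{\rho_i}$ are supported in one compact subset of $V$. Then $\|b_i\xi_{\rho_i}\|_{\BV(X)}\le2^{1-i}C_d\tau(\cH(S)+\delta)$. Let $c$ be the truncation of $\sum_ib_i\xi_{\rho_i}$ to $[0,\tau]$.
\end{proof}

Fix $f\in\BV(\Omega)$. We call a compact set $S\subset S_f$ \emph{simple} if $\cH(S)<\infty$ and there are $2\le m\le n$ and continuous functions $a_1,\dots,a_m\colon S\to\R$ such that
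\[
A_f(x)=\{a_1(x),\dots,a_m(x)\}\ \text{ for }x\in S,\qquad\max_Sa_l<\min_Sa_{l+1}\ \text{ for }l<m.
\]
Let $A\subset S_f$ be a Borel set of finite $\cH$-measure on which $[f]$ is finite. Then finitely many disjoint simple sets exhaust $A$ up to arbitrarily small $\cH$-measure. Indeed, by Section \ref{sec:PIfacts} and Lusin's theorem, we can pass to compact sets on which the number of approximate values is constant and the values are continuous. We then cut these into pieces of small diameter and pass to compact subsets again.

\begin{lemma}\label{lem:jump}
Let $S$ be a simple set with $[f]\le\tau$ on $S$, let $V$ be open with $S\subset V\subset\Omega$, and let $\delta>0$. There are a function $\sigma\colon\Omega\to[0,n\tau]$ vanishing outside $V$ and a compact set $Z$ with $S\subset Z\subset V$ such that:
\begin{enumerate}
\item[(a)] $\cH(Z\setminus S)<\delta$ and $\|\sigma\|_{\BV(\Omega)}\lesssim\tau(\cH(S)+\delta)$;
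\item[(b)] $\sigma$ is continuous at every point of $\Omega\setminus Z$ and regular at every point of $Z$;
\item[(c)] $f-\sigma$ has a finite approximate limit at every point of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be obtained by smoothing $f$ in $W:=\Omega\setminus S$, as in Lemma \ref{lem:smooth}. For $1\le l<m$, choose $\max_Sa_l<s_l<t_l<\min_Sa_{l+1}$. By the coarea formula and Lemma \ref{lem:sets}, there are open sets $F_l\subset W$ of finite perimeter in $\Omega$ with
\[
W\cap\{u\ge t_l\}\subset F_l\subset\{u>s_l\},\qquad W\cap\partial F_l\subset\partial^*F_l.
\]
Then $F_1\supset\dots\supset F_{m-1}$. The sets $W\cap\partial F_l\subset\{s_l\le u\le t_l\}$ are pairwise disjoint.

By (F2), we can shrink $V$ so that $\sum_l\cH(V\cap\partial^*F_l\setminus S)<\delta$. Let $c_l$ be the extension of $a_{l+1}-a_l$ given by Lemma \ref{lem:ext}, and define
\[
\sigma:=\sum_{l<m}c_l\chi_{F_l},\qquad Z:=S\cup\bigcup_{l<m}(\partial F_l\cap\supp c_l).
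\]
Clearly $\cH(Z\setminus S)<\delta$. Since $c_l\chi_{F_l}=\min\{c_l,\tau\chi_{F_l}\}$ is compactly supported in $V$, \eqref{eq:lattice} and (F2) give
\[
\|c_l\chi_{F_l}\|_{\BV(\Omega)}\le\|c_l\|_{\BV(X)}+\tau P(F_l,V)\lesssim\tau(\cH(S)+\delta).
\]
This proves (a).

The function $\sigma$ is continuous at each point outside $Z$. A point $x\in Z\setminus S$ lies in $\partial F_l$ for exactly one $l$, and then $x\in\partial^*F_l$. Near $x$, the function $\sigma$ is the sum of $c_l\chi_{F_l}$ and a continuous function. So $\sigma$ is regular at $x$, with at most two approximate values.

Finally, let $x\in S$. Since the sets $F_l$ are nested, $\sigma(y)$ is always one of the sums $\sum_{l<p}c_l(y)$, $1\le p\le m$. As $y\to x$, these sums tend to $a_p(x)-a_1(x)$. Put
\[
D_p:=W\cap\{t_{p-1}<u<s_p\},\qquad t_0:=-\infty,\quad s_m:=\infty.
\]
By Lemma \ref{lem:smooth}(c), each $D_p$ has positive upper density at $x$, and their union has density one. Moreover, for every $\kappa>0$ the set $D_p\cap\{|f-a_p(x)|>\kappa\}$ has density zero at $x$. On $D_p$ we have $\sigma=\sum_{l<p}c_l$. It follows that
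\[
A_\sigma(x)=\{a_p(x)-a_1(x):1\le p\le m\},
\]
that $\sigma$ is regular at $x$, and that $f-\sigma$ has approximate limit $a_1(x)$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Fix $\delta>0$. By (F2), $\int_{S_f}[f]\,d\cH<\infty$. Choose $T\ge1$ with $\int_{\{[f]>T\}}[f]\,d\cH<\delta$, and let
\[
J_k:=\{2^{-k}T<[f]\le2^{1-k}T\},\qquad k\ge1.
\]
Then $\sum_k2^{-k}\cH(J_k)<\infty$.

\textbf{Step 1.} We construct triples $(S_i,Z_i,\sigma_i)$, numbered consecutively, with finitely many at each stage $k=1,2,\dots$. At stage $k$, let $Z'$ be the compact union of the sets $Z_i$ already constructed. Choose finitely many disjoint simple sets $S_i\subset J_k\setminus Z'$ that exhaust $J_k\setminus Z'$ up to $\cH$-measure $2^{-k}\delta/T$. Give them pairwise disjoint open neighborhoods $V_i\subset\Omega\setminus Z'$. Apply Lemma \ref{lem:jump} to each $S_i$, with $\tau=2^{1-k}T$ and error $2^{-i}\delta/T$.

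The functions from stage $k$ have sum between $0$ and $n2^{1-k}T$. The sum of their BV norms is $\lesssim2^{-k}(T\cH(J_k)+\delta)$. Hence
\[
\sigma:=\sum_i\sigma_i
\]
converges uniformly and in $\BV(\Omega)$, and $0\le\sigma\le2nT$.

The sets $Z_i$ are pairwise disjoint. By uniform convergence, $\sigma$ is continuous at each point outside $\bigcup_iZ_i$, and $\sigma-\sigma_i$ is continuous at each point of $Z_i$. So $\sigma$ is regular at every point of $\Omega$. Also, $h:=f-\sigma$ has an approximate limit at every point of $\bigcup_iS_i$. It follows that $S_h\subset\{[f]>T\}\cup N$, where
\[
N:=\Big(\bigcup_kJ_k\cup\bigcup_iZ_i\Big)\setminus\bigcup_iS_i,\qquad\cH(N)\le2\delta/T.
\]
Since $[h]\le[f]+2nT$, we obtain from (F2) that
\[
\cH(S_h)\le3\delta,\qquad\|Dh\|(S_h)\lesssim\int_{S_h}[h]\,d\cH\lesssim\delta.
\]

\textbf{Step 2.} By (F4) and outer regularity, there is an open set $V$ with $S_h\subset V\subset\Omega$, $\Capa_1(V)\lesssim\delta$ and $\|Dh\|(V)\lesssim\delta$. Smooth $h$ in $V$ by Lemma \ref{lem:smooth}. The resulting function $u$ satisfies $\|u-h\|_{\BV(\Omega)}\lesssim\delta$. Also $S_u=\emptyset$, since $u$ is continuous in $V$ and $A_u=A_h$ outside $V$.

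By Lemma \ref{lem:ident}, Theorem \ref{thm:gen} applies to $u$ with $\omega=0$. It gives a continuous function $w$ on $\Omega$ and an open set $V'$ with $\Capa_1(V')\lesssim\delta$, such that $\|w-u\|_{\BV(\Omega)}<\delta$ and $w=u$ a.e.\ outside $V'$. Define
\begin{equation}\label{eq:final}
f_\eps:=w+\sigma.
\end{equation}
This function is regular at every point of $\Omega$, which is (4). Moreover, $\|f-f_\eps\|_{\BV(\Omega)}\lesssim\delta$, and $f_\eps=f$ a.e.\ outside $G:=V\cup V'$.

Let $U$ be given by (F5) for $G$, and put $U_\eps:=U\cap\Omega$. Then $\Capa_1(U_\eps)\lesssim\delta$. Property (3) holds because $G$ has density zero at every point of $\Omega\setminus U_\eps$. Choosing $\delta$ small gives (1) and (2).
\end{proof}

\section{Proofs of the corollaries, and examples}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Fix $\delta>0$. By (F2), choose a compact set $S\subset\Omega\cap\partial^*E$ such that $W:=\Omega\setminus S$ satisfies $P(E,W)<\delta$. Smooth $\chi_E$ in $W$ by Lemma \ref{lem:smooth}, obtaining $u$ with $\|u-\chi_E\|_{\BV(\Omega)}<3\delta$. Then $\|Du\|(W)<4\delta$. By the coarea formula, there is $s'\in(1/3,2/3)$ such that $E':=W\cap\{u>s'\}$ has finite perimeter in $\Omega$ and $P(E',W)\le12\delta$. Let $F$ be given by Lemma \ref{lem:sets} with $s=1/3$ and $t=2/3$.

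In $W$, the sets $E$, $E'$ and $F$ differ only inside $\{|u-\chi_E|\ge1/3\}$. This set has measure at most $9\delta$, and it has density zero at every point of $S$. Hence $S\subset\partial^*F$, and so $\Omega\cap\partial F=\Omega\cap\partial^*F$.

By (F1) and (F2), neither $\|D(\chi_F-\chi_E)\|$ nor $\|D(\chi_F-\chi_{E'})\|$ charges $S$. In particular, $P(F,S)=P(E',S)$. Since $P(F,\Omega)\le P(E',\Omega)$, we get $P(F,W)\le12\delta$. Altogether, $\|\chi_F-\chi_E\|_{\BV(\Omega)}\le22\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eucl}]
By \cite[Theorems 3.77 and 3.78]{AFP00}, $\cH$-almost all of $S_f$ splits into countably many Borel pieces of the following kind. The piece lies in $\partial D$, where $D$ is a rotated open supergraph of a $C^1$ function. At its points, $f$ has approximate limit $f^\vee$ from $D$ and $f^\wedge$ from the complement of $D$.

Choose each simple set inside one such piece. In the proof of Lemma \ref{lem:jump} we then have $m=2$, and we can take $V$ bounded, $F_1=D_2=D\cap\Omega$, and $D_1=\Omega\setminus D$. By \eqref{eq:final}, at each discontinuity point $x$ the function $f_\eps$ is the sum of a function continuous at $x$ and a constant multiple of $\chi_D$, with $x\in\partial D$. This proves the first claim.

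For the second claim we follow \cite[Section 5]{LN25}. Recall that $\mathcal M_\Omega f_\eps(x)$ is the supremum of the averages of $|f_\eps|$ over balls $B$ with $x\in B\subset\Omega$. It is lower semicontinuous, and it is unchanged if we only require $x\in\overline B$; see \cite[Lemma 3.1]{La21}. At a discontinuity point, use small balls tangent to $\partial D$ on either side. Thus at every $x\in\Omega$,
\[
\mathcal M_\Omega f_\eps(x)\ge\limsup_{y\to x}|f_\eps(y)|.
\]
Let $x_k\to x$, and take almost optimal balls for the points $x_k$. Along a subsequence, their radii converge in $[0,\infty]$. If the limit is $0$, the last inequality bounds the upper limit of the averages. If it is $\infty$, the averages tend to $0$. Otherwise, a further subsequence of the balls converges to a ball in $\Omega$ whose closure contains $x$. In each case we obtain upper semicontinuity at $x$.
\end{proof}

The first example shows that Theorem \ref{thm:PI} requires jumps inside $U_\eps$.

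\begin{example}\label{ex:cantor}
Let $C\subset[0,1]$ be the Smith--Volterra--Cantor set, which has positive length. On $\Omega=(-1,2)\times(-1,1)$, put $f(x,y):=(1-\dist(x,C)/y)_+$ for $y>0$ and $f(x,y):=0$ for $y\le0$. Since $\log\dist(\cdot,C)$ is integrable on $(-1,2)\setminus C$, we have $f\in\BV(\Omega)$. The function $f$ is continuous outside $C\times\{0\}$, and $A_f(x,0)=\{0,1\}$ for a.e.\ $x\in C$. For small $\eps$, one of these points lies outside $U_\eps$.

Suppose that $f_\eps$ satisfies (3) and (4) of Theorem \ref{thm:PI} and is continuous in $U_\eps$. Then it is continuous outside $C\times\{0\}$. Take a small disk $B$ centered at the point just found. On the connected set $B\setminus(C\times\{0\})$, the function $f_\eps$ takes values near $0$ and near $1$, but omits $1/2$. This is impossible.
\end{example}

The second example concerns the hypotheses.

\begin{example}\label{ex:comb}
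Let $L:=[0,1]\times\{0\}$, $z_k:=(2^{-k},0)$ and $T_k:=\{2^{-k}\}\times(0,4^{-k}]$ for $k\ge1$. Equip the comb $X:=L\cup\bigcup_kT_k$ with the Euclidean distance. It is compact and quasiconvex, and the length measure $\ell$ is Ahlfors $1$-regular on it. With $Y:=\{2^{-i}:i\ge0\}$, define
\[
\beta(y):=\Big(\log\frac{ey}{\dist(y,Y)}\Big)^{-1}\in[0,1],\qquad0<y\le1,
\]
where $\beta=0$ on $Y$. Let $d\mu:=w\,d\ell$, where $w:=1$ on $L$ and $w:=\max\{2^{-k},\beta(y)\}$ on $T_k$.

For each $1\le q<\infty$ and every ball $B$,
\begin{equation}\label{eq:weight}
\int_B\Big(\frac{\sup_Bw}{w}\Big)^q\,d\ell\le C_q\,\ell(B).
\end{equation}
To see this, let $B$ have radius $r$ and center at height $y$. If $r\ge y/4$, then $B$ lies in a ball of radius $5r$ centered on $L$, which meets each tooth in an initial segment. Now use $w\le1$ and $\int_0^h\beta^{-q}\,dy\le C_qh$. If $r<y/4$, then $B$ is an interval in one tooth. At height $y'$ the ratio in \eqref{eq:weight} is at most $2+\log(1+2r/\dist(y',Y))$, whose $q$th power has bounded mean on $B$.

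By \eqref{eq:weight} with $q=1$ and the Cauchy--Schwarz inequality, $\mu$ is doubling. By quasiconvexity, the oscillation of a function on $B$ is at most the $\ell$-integral of any upper gradient over a fixed dilate of $B$. H\"older's inequality and \eqref{eq:weight} then give a $p$-Poincar\'e inequality for every $p>1$.

Let $f:=\sum_k\chi_{T_k}$. Cutting $T_k$ near heights $2^{-i}\to0$ shows that $\|D\chi_{T_k}\|(X)\le2^{-k}$, and this measure is concentrated at $z_k$. So $f\in\BV(X)$, and $\omega:=\chi_{\{z_k:\,k\ge1\}}$ satisfies \eqref{eq:adm}. By restricting test functions to $L$, we see that every point of $L$ has both capacities at least $1$. Hence $U_\eps\cap L=\emptyset$ whenever $\eps\le1$.

We have $f^\vee(z_k)=1$ for all $k$. At the origin $O$ we have $f^\vee(O)=0$, since the teeth have measure $O(r^2)$ in $B(O,r)$. No upper semicontinuous function agrees with $f^\vee$ on $L$. Thus the conclusions of Theorem \ref{thm:PI} and of \cite[Theorem 1.1]{LN25} fail here, with either capacity.

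Finally, suppose that $\Capa_1(U)<1$. Newtonian functions are continuous on $\overline{T_k}$, since $w$ is bounded away from zero there. So $U$ cannot contain almost all of any $T_k$, or else every test function would be at least $1$ at $z_k$. A function equal to $f$ a.e.\ outside $U$ therefore takes the value $1$ on every tooth and vanishes a.e.\ on $L$. Its oscillation at $O$ is at least $1$, whereas $\omega(O)=0$. Hence $\Capa_{\BV}$ cannot be replaced by $\Capa_1$ in Theorem \ref{thm:gen}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Am02} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AFP00} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AMP04} L. Ambrosio, M. Miranda Jr. and D. Pallara, \emph{Special functions of bounded variation in doubling metric measure spaces}, Quad. Mat. 14 (2004), 1--45.

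\bibitem{APS26} L. Ambrosio, E. Pasqualetto and N. Shanmugalingam, \emph{On the equivalence of BV notions in metric measure spaces}, arXiv:2606.22899.

\bibitem{BB11} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{CDLP88} M. Carriero, G. Dal Maso, A. Leaci and E. Pascali, \emph{Relaxation of the nonparametric Plateau problem with an obstacle}, J. Math. Pures Appl. 67 (1988), 359--396.

\bibitem{EP23} S. Eriksson-Bique and P. Poggi-Corradini, \emph{Density of continuous functions in Sobolev spaces with applications to capacity}, arXiv:2303.00649.

\bibitem{Ga57} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova 27 (1957), 284--305.

\bibitem{HaK98} P. Haj\l asz and J. Kinnunen, \emph{H\"older quasicontinuity of Sobolev functions on metric spaces}, Rev. Mat. Iberoamericana 14 (1998), 601--622.

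\bibitem{HK10} H. Hakkarainen and J. Kinnunen, \emph{The BV-capacity in metric spaces}, Manuscripta Math. 132 (2010), 51--73.

\bibitem{KKLS13} J. Kinnunen, R. Korte, A. Lorent and N. Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013), 1607--1640.

\bibitem{KKST12} J. Kinnunen, R. Korte, N. Shanmugalingam and H. Tuominen, \emph{A characterization of Newtonian functions with zero boundary values}, Calc. Var. Partial Differential Equations 43 (2012), 507--528.

\bibitem{KLR24} J. Koivu, D. Lu\v{c}i\'c and T. Rajala, \emph{Approximation by BV-extension sets via perimeter minimization in metric spaces}, Int. Math. Res. Not. (2024), doi:10.1093/imrn/rnae048.

\bibitem{La18} P. Lahti, \emph{Strong approximation of sets of finite perimeter in metric spaces}, Manuscripta Math. 155 (2018), 503--522.

\bibitem{La21} P. Lahti, \emph{On the regularity of the maximal function of a BV function}, J. Differential Equations 300 (2021).

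\bibitem{LN25} P. Lahti and K. Nguyen, \emph{Lusin approximation for functions of bounded variation}, arXiv:2501.07147.

\bibitem{LS17} P. Lahti and N. Shanmugalingam, \emph{Fine properties and a notion of quasicontinuity for BV functions on metric spaces}, J. Math. Pures Appl. 107 (2017), 150--182.

\bibitem{MZ82} J. H. Michael and W. P. Ziemer, \emph{A Lusin type approximation of Sobolev functions by smooth functions}, Contemp. Math. 42, Amer. Math. Soc.

\bibitem{Mi03} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{QG10} T. Quentin de Gromard, \emph{Approximation forte des ensembles dans $\BV(\Omega)$ par des ensembles \`a fronti\`ere $C^1$}, C. R. Math. Acad. Sci. Paris 348 (2010), 369--372.

\end{thebibliography}

\end{document}
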